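\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Bicanonical Map in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J29, Secondary 14C20, 14G17}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\bP{\mathbb{P}}
\newcommand\wt[1]{\widetilde{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
We prove that, in every positive characteristic, the bicanonical map of a minimal surface of general type with $K^2\geq 10$ is a birational morphism unless the surface has a genus two fibration. We also prove that $|2K|$ is base point free for $K^2\geq 5$ in odd characteristic and for $K^2\geq 9$ in characteristic two.
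\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a minimal surface of general type over an algebraically closed field, with canonical divisor $K$.
A basic problem in the theory of surfaces is to decide when the bicanonical map $\varphi$, given by $|2K|$, is a morphism and when it is birational onto its image.
A fibration by curves of arithmetic genus two always prevents birationality, and one expects no other obstruction once $K^2\geq 10$.

\begin{ques}\label{question}
Do the following statements hold in every characteristic?
\begin{enumerate}
\item If $K^2\geq 10$ and $X$ has no genus two fibration, then $\varphi$ is a birational morphism.
\item If $K^2\geq 5$, then $|2K|$ is base point free.
\end{enumerate}
\end{ques}

In characteristic zero, Bombieri \cite{Bom} proved (1) for $p_g\geq 6$, and Reider \cite{Rei} proved both statements in general.
In characteristic $p>0$, Ekedahl \cite{Eke} treated $|mK|$ for $m\geq 3$, and Shepherd-Barron \cite{SB} proved (1) and (2) for $p\geq 11$.
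For surfaces that are not uniruled, he obtained (1) for $p\geq 5$ and (2) for $p\geq 3$; see the summary in \cite[Theorem 8.2]{Lie}.
Catanese, Franciosi, Hulek, and Reid \cite{CFHR} proved (1) for all $p$ when $H^1(X,\cO_X)=0$ and $p_g\geq 4$.
The Reider-type theorems of Enokizono \cite{Eno} apply when $p_g$ is large compared with the Frobenius-nilpotent part of $H^1(X,\cO_X)$.
The criteria for $|K+L|$ that come from a corrected Bogomolov inequality (see \cite{YZ}) require $L^2>K^2$, so they do not reach $L=K$.

Our main result settles (1) with no restriction on $p$ or on $X$.

\begin{thm}[=Theorem~\ref{main}]
Let $X$ be a minimal surface of general type in characteristic $p>0$ with $K^2\geq 10$.
Then $\varphi$ is a morphism, and it is birational onto its image if and only if $X$ has no genus two fibration.
\end{thm}

The bound $10$ is sharp for every $p$ (Remark~\ref{sharp}).
Along the way we settle (2) for every odd $p$.

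\begin{thm}[=Theorem~\ref{free}]
Let $X$ be a minimal surface of general type in characteristic $p>0$.
Then $|2K|$ is base point free in each of the following cases:
\begin{enumerate}
\item $p\geq 3$ and $K^2\geq 5$;
\item $p=2$ and $K^2\geq 9$;
\item $\chi(\cO_X)\geq 2$.
\end{enumerate}
\end{thm}

The only part of Question~\ref{question} that we do not decide is statement (2) when $p=2$, $\chi(\cO_X)=1$, and $5\leq K^2\leq 8$.

We use Reider's method in Shepherd-Barron's form: a Frobenius pull-back of Reider's bundle is unstable, and this produces a purely inseparable cover $Y\to X$.
As in the work of Di Cerbo--Fanelli \cite{DF} and Chen \cite{Che} on adjoint systems, we bound the degree of this cover and then go through the remaining cases with the Hodge index theorem.
Our bound comes from $\chi(\cO_Y)$, as in \cite{Eke} and \cite[Theorem 15]{SB}, together with the inequality $\chi(\cO_X)\geq 1$ of Gu, Sun, and Zhou \cite{GSZ}.
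Two further facts handle the small primes.
The destabilizing curve contains a Frobenius thickening of the points that are not separated (compare \cite{MS}), so it is very singular for its degree.
Also, Reider's bundle for $2K$ is its own Serre dual.

\section{Preliminaries}
The base field $k$ is algebraically closed of characteristic $p>0$.
Our theorems are unaffected by enlarging $k$, so we take $k$ uncountable.
Throughout, $X$ is a smooth minimal surface of general type, $K=K_X$, and $\chi=\chi(\cO_X)$.
Curves are integral.
We put $J=\Pic^0(X)_{\mathrm{red}}$, an abelian variety of dimension $b_1/2$, where $b_i$ denotes the $i$-th Betti number of $X$.
Noether's formula reads
\begin{equation}\label{noether}
12\chi-K^2=2-2b_1+b_2.
\end{equation}

\begin{thm}[\cite{GSZ}]\label{chi}
We have $\chi\geq 1$.
\end{thm}

\begin{lem}\label{hodge}
Every divisor $D$ on $X$ satisfies $K^2D^2\leq (K.D)^2$, and $D^2+K.D$ is even. Moreover:
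\begin{enumerate}
\item if $K^2\geq 5$, $D>0$, and $K.D\leq 2$, then $D^2\leq K.D-2$;
\item if $A,B>0$ and $A+B\equiv K$, then $A.B\geq 2$.
\end{enumerate}
\end{lem}
\begin{proof}
The first sentence follows from the Hodge index theorem and adjunction.
The index theorem also gives $D^2<0$ when $D>0$ and $K.D=0$, and (1) follows.
In (2) we may assume $K.A\leq K^2/2$.
Then $A^2<K.A$, so the even number $A.B=K.A-A^2$ is positive.
\end{proof}

\begin{defn}
A {\it fibration} is a morphism $f:X\to B$ onto a smooth curve with $f_*\cO_X=\cO_B$.
It is a {\it genus two fibration} if its fibers $\Phi$ have arithmetic genus two, that is, if $K.\Phi=2$.
\end{defn}

A general fiber of a fibration is integral \cite[Corollary 7.3]{Bad}, but it may be singular.
The next lemma is a weak substitute, valid in any characteristic, for an inequality of Ein and Lazarsfeld \cite{EL}.

\begin{lem}\label{general}
There is a countable union $\Sigma$ of proper closed subsets of $X$ such that, for every curve $\Gamma$ and every $x\in\Gamma\setminus\Sigma$:
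\begin{enumerate}
\item $\Gamma^2\geq 0$, and if $\Gamma^2=0$, then $\Gamma$ is numerically equivalent to a fiber of a fibration;
\item if $\Gamma$ is singular at $x$, then $\Gamma^2\geq\mult_x\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The curves on $X$ form an open subset of the Hilbert scheme, with countably many irreducible components.
Let $\Sigma$ consist of the curves given by the components of dimension zero, and of the closures of the loci swept out by the singular points of the curves in each component of dimension one.

If $x\in\Gamma\setminus\Sigma$, then $\Gamma$ moves in a family of distinct curves parametrized by a curve $T$, so $\Gamma^2\geq 0$.
If $\Gamma^2=0$, the members are disjoint, so the function field of the total space is purely inseparable over $k(X)$.
A suitable $p^n$-th power of a nonconstant function on $T$ then defines a pencil on $X$ whose general element is supported on members of the family.
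This pencil has self-intersection zero, so it is a morphism.
The general fibers of its Stein factorization are members of the family. This proves (1).

If $\Gamma$ is singular at $x$, it lies in a component of dimension at least two.
Passing through $x$ is at most one condition, so this component contains a curve $\Gamma'\neq\Gamma$ through $x$.
Hence $\Gamma^2=\Gamma.\Gamma'\geq\mult_x\Gamma$.
\end{proof}

\begin{defn}
A rank-two vector bundle on $X$ is {\it unstable} if it is an extension of $\cI_W(D_2)$ by $\cO_X(D_1)$, where $W$ is a finite (possibly empty) subscheme, $(D_1-D_2)^2>0$, and $(D_1-D_2).K>0$.
\end{defn}

\begin{thm}[{\cite[Theorem 1]{SB}}]\label{SBthm}
Let $\cE$ be a rank-two vector bundle on $X$ with $c_1^2(\cE)>4c_2(\cE)$, and let $F$ be the absolute Frobenius of $X$.
Then $F^{e*}\cE$ is unstable for some $e\geq 0$.
\end{thm}

Given such an $\cE$, we always take $e$ minimal and fix a destabilizing sequence
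\begin{equation}\label{destab}
0\to\cO_X(D_1)\to F^{e*}\cE\to\cI_W(D_2)\to 0.
\end{equation}
We write
\begin{gather*}
q=p^e,\qquad w=c_1^2(\cE)-4c_2(\cE),\qquad z=\operatorname{length}W,\\
\Delta=D_1-D_2,\qquad N=qK-(q-1)\Delta.
\end{gather*}
Comparing Chern classes gives $D_1+D_2\sim qc_1(\cE)$ and $\Delta^2=q^2w+4z$.

Suppose $q>1$. Shepherd-Barron's cover can be described as follows.
Let $\pi:\bP(\cE)\to X$ be the bundle of rank one quotients.
The inclusions $\cO_X(D_1)\subset F^{e*}\cE\subset\Sym^q\cE$ define a divisor
\[Y\in|\cO(q)\otimes\pi^*\cO_X(-D_1)|.\]
Locally $Y$ is given by $g_0T_0^q+g_1T_1^q=0$, with $g_0$ and $g_1$ coprime.
If the point $[g_0:g_1]$ were defined over $k(X)^p$, then $\cO_X(D_1)$ would be the Frobenius pull-back of a saturated subsheaf of $F^{(e-1)*}\cE$, against the minimality of $e$.
So $Y$ is an integral Gorenstein surface, and $\rho=\pi|_Y$ has degree $q$.

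\begin{prop}\label{cover}
If $q>1$, then
\begin{equation}\label{chiY}
\chi(\cO_Y)=q\chi+\frac{q-1}{12}\bigl(q(2q-1)w+6z-3\Delta.K\bigr).
\end{equation}
Suppose in addition that $N.H\leq 0$ for a nef and big divisor $H$. Then
\begin{enumerate}
\item $\chi(\cO_Y)\leq 2$;
\item $\chi(\cO_Y)\leq 1$ if $N.H<0$;
\item $\chi(\cO_Y)\leq 0$ if $b_1>0$.
\end{enumerate}
\end{prop}
\begin{proof}
The ideal sheaf sequence of $Y$ gives $\chi(\cO_Y)=\chi+\chi(\mathcal V)$, where
\[\mathcal V=R^1\pi_*\cO(-Y)=(\Sym^{q-2}\cE\otimes\det\cE)^\vee\otimes\cO_X(D_1).\]
Write the Chern roots of $\cE$ as $c_1(\cE)/2\pm r$, so that $r^2=w/4$.
The Chern roots of $\mathcal V$ are $\Delta/2+jr$ for $j=2-q,4-q,\dots,q-2$, and $\sum j^2=q(q-1)(q-2)/3$.
By Riemann--Roch,
\[\chi(\mathcal V)=(q-1)\left(\chi+\frac{\Delta^2-2\Delta.K}{8}\right)+\frac{q(q-1)(q-2)}{24}\,w.\]
Substituting $\Delta^2=q^2w+4z$ gives \eqref{chiY}.

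The surjection $\rho^*F^{e*}\cE\to\cO_Y(q)$ kills $\rho^*\cO_X(D_1)$.
So $\cO_Y(q)$ is the torsion-free quotient of $\rho^*(\cI_W(D_2))$, and it embeds in $\rho^*\cO_X(D_2)$.
By adjunction,
\[\omega_Y=\cO_Y(q-2)\otimes\rho^*\cO_X(K+c_1(\cE)-D_1).\]
Hence $\omega_Y^{\otimes q}$ embeds in $\rho^*\cO_X(N)$, and $\omega_Y.\rho^*H\leq N.H\leq 0$.

Let $\nu:\wt Y\to Y$ be a resolution and put $\mu=\rho\circ\nu$.
By the Hodge index theorem, the curves orthogonal to $\mu^*H$ have linearly independent numerical classes.
So at most one effective divisor is numerically equivalent to $\nu^*\omega_Y$, and there is none if $N.H<0$.
Since $\chi(\cO_Y)\leq 1+h^0(\omega_Y)$, we get (1) and (2).

Finally, $\mu^*$ has finite kernel on $J$, because $\mu_*\mu^*$ is multiplication by $q$.
If $b_1>0$, we can therefore choose $\tau\in J$ such that neither $\mu^*\tau$ nor $\nu^*\omega_Y\otimes\mu^*\tau^{-1}$ has a nonzero section.
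Then $\chi(\cO_Y)=\chi(\rho^*\tau)\leq 0$ by Serre duality on $Y$.
\end{proof}

\begin{cor}\label{ineq}
If $q>1$ and $N.K<0$, then
\[q(2q-1)w+6z+12\leq 3\Delta.K.\]
\end{cor}
\begin{proof}
Use $\chi(\cO_Y)\leq 1$ and Theorem~\ref{chi} in \eqref{chiY}.
\end{proof}

We turn to Reider's bundle.
Call a subscheme $Z\subset X$ of length $\ell\in\{1,2\}$ {\it special} if every section of $\cO_X(2K)$ that vanishes on some subscheme of $Z$ of length $\ell-1$ vanishes on $Z$.
A special subscheme of length one is just a base point of $|2K|$.
This is the Cayley--Bacharach condition, so by \cite[Theorem 5.1.1]{HL} a special $Z$ gives a vector bundle $\cE$ and an exact sequence
\begin{equation}\label{reider}
0\to\cO_X\xrightarrow{\,s\,}\cE\to\cI_Z(K)\to 0.
\end{equation}
Here $w=K^2-4\ell$.
We denote by $\cI_Z^{[q]}$ the ideal generated by the $q$-th powers of the sections of $\cI_Z$.

\begin{lem}\label{divisor}
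Let $Z$ be special of length $\ell$, assume $K^2\geq 5\ell$, and apply Theorem~\ref{SBthm} to the bundle in \eqref{reider}.
Then $D_2$ is linearly equivalent to an effective divisor $D$ whose local equations lie in $\cI_Z^{[q]}$, and $\Delta\sim qK-2D$.
With $a=K.D$, the following hold.
\begin{enumerate}
\item We have $\mult_xD\geq q$ for $x\in Z$, and $D.\Gamma\geq 0$ for every curve $\Gamma$ disjoint from $Z$.
\item We have $z=\ell q^2-qa+D^2$ and $a<7\ell q/5$.
\item If $q\geq 4$, or if $q=3$ and $4a<3K^2$, then $N.K<0$ and
\[3(a+z)\leq\ell q(8-q)-6.\]
\end{enumerate}
\end{lem}
\begin{proof}
Since $F$ is flat, $F^{e*}\cE$ is an extension of $\cI_Z^{[q]}(qK)$ by $\cO_X$.
We have $2D_1.K=qK^2+\Delta.K>0$, so $\cO_X(D_1)$ has no nonzero map to $\cO_X$.
Hence $\cO_X(D_1)\to\cI_Z^{[q]}(qK)$ is nonzero.
Its divisor is the required $D$.

(1) The first claim holds because $\cI_Z^{[q]}\subset\mathfrak m_x^q$.
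For the second we may assume $\Gamma\subset D$.
The map $F^{e*}\cE\to\cO_X(D)$ in \eqref{destab} is the wedge product with $\cO_X(D_1)$, so it sends $F^{e*}s$ to an equation of $D$.
Its restriction to $\Gamma$ is nonzero and factors through $\cO_\Gamma(qK)$.
Thus $D.\Gamma\geq qK.\Gamma\geq 0$.

(2) The equality is the computation of $c_2(F^{e*}\cE)=\ell q^2$ from \eqref{destab}.
Put $t=a/q$.
From $z\geq 0$ and Lemma~\ref{hodge} we get $t-t^2/K^2\leq\ell$, and from $\Delta.K>0$ we get $t<K^2/2$.
The function $t-t^2/K^2$ increases on $[0,K^2/2]$, and its value at $7\ell/5$ is at least $126\ell/125$.
So $t<7\ell/5$.

(3) We have $N.K=2(q-1)a-q(q-2)K^2$.
For $q=3$ this is $4a-3K^2$.
For $q\geq 4$ we use $a<7qK^2/25$ and get $N.K<qK^2(36-11q)/25<0$.
Corollary~\ref{ineq} now gives
\[6(a+z)+12\leq 3qK^2-q(2q-1)(K^2-4\ell).\]
The right-hand side decreases with $K^2$, and at $K^2=5\ell$ it equals $2\ell q(8-q)$.
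\end{proof}

\section{The Bicanonical Map in Positive Characteristic}
We begin with two restrictions on base points.
The first keeps them off certain curves of low degree.

\begin{prop}\label{vanishing}
Assume $p\geq 3$ and $K^2\geq 5$.
Let $C$ be a curve with $(K.C,C^2)=(0,-2)$ or $(1,-1)$.
Then $H^1(X,\cO_X(2K-C))=0$, and $|2K|$ has no base point on $C$.
\end{prop}
\begin{proof}
The bundle $\cO_C(2K)$ is either trivial or of degree two on a curve of arithmetic genus one.
In both cases it is globally generated, so it is enough to prove the vanishing.

Suppose it fails, and put $L=K-C$ and $c=K.C$.
Serre duality gives a non-split extension $0\to\cO_X\to\cE\to\cO_X(L)\to 0$.
Here
\[w=L^2=K^2-c-2\geq 2\qquad\text{and}\qquad L.K=w+2.\]
In \eqref{destab} we have $D_1.K>0$, so the map $\cO_X(D_1)\to\cO_X(qL)$ is nonzero.
Let $G\geq 0$ be its divisor. Then $D_2\sim G$ and $\Delta\sim qL-2G$.

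Assume $q>1$, so that $q\geq 3$.
Since $4w>K^2$ and $\Delta^2\geq q^2w$, Lemma~\ref{hodge} gives $\Delta.K>qK^2/2$.
Hence $N.K<0$, and Corollary~\ref{ineq} gives
\[q(2q-1)w+12\leq 3q(w+2).\]
This says $(q-2)(qw-3)\leq 0$, which is false.

So $q=1$. Then $G>0$, because the extension does not split.
From $(L-G).G=-z\leq 0$ we get $C.G+G^2\geq K.G$.
If $K.G\geq 1$, the divisor $T=C+2G\sim K-\Delta$ satisfies $0<K.T<K^2$, and so
\[c-2+4K.G\leq T^2<K.T=c+2K.G,\]
a contradiction.
If $K.G=0$, then $G^2\leq -2$, and so $(C+G)^2\geq C^2-G^2\geq c=K.(C+G)$.
This contradicts Lemma~\ref{hodge}(1).
\end{proof}

The second restriction holds for all $p$ and all $K^2$.
In characteristic zero, the conclusion $\chi=1$ is contained in a theorem of Francia \cite{Fra}.

\begin{prop}\label{duality}
Let $x$ be a base point of $|2K|$, and let $\cE$ be the bundle \eqref{reider} for $Z=\{x\}$.
Then $\chi=1$, and for every $\tau\in J$ the space $H^0(\cE\otimes\tau)$ is spanned by one section, whose zero scheme is a reduced point.

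If in addition $X$ has a genus two fibration over an elliptic curve, then $K^2\leq 7$.
\end{prop}
\begin{proof}
Let $t$ be a nonzero section of $\cE\otimes\tau$, and suppose that the divisorial part $A$ of its zero scheme is nonzero.
Then $t$ gives a section of $\cE\otimes\tau(-A)$ with finitely many zeros, so the second Chern class $1-A.(K-A)$ of this bundle is nonnegative.
As $H^0(\tau(-A))=0$, this section has nonzero image in $\cI_x\otimes\tau(K-A)$.
We obtain an effective divisor through $x$ that is numerically equivalent to $K-A$, against Lemma~\ref{hodge}(2).
So $t$ has finitely many zeros.
Since $c_2(\cE\otimes\tau)=1$, its zero scheme is a reduced point.

Next let $T$ be a smooth projective curve, and let $\cL$ be a line bundle on $X\times T$ whose restrictions to the fibers over $T$ lie in $J$.
We omit pull-backs from $X$ in the notation.
Suppose that $\cE\otimes\cL$ has a section that is nonzero on every fiber.
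By the previous paragraph, its zero scheme $S$ maps isomorphically to $T$.
The normal bundle of $S$ is then both $T_X|_S$ and $(\cE\otimes\cL)|_S$.
Taking degrees gives $(K+\Lambda).S=0$, where $\Lambda=c_1(\cL)$.
Since $[S]=c_2(\cE)+K\Lambda+\Lambda^2$, this reads
\begin{equation}\label{family}
\lambda(K^2+1)+2K.\Lambda^2+\Lambda^3=0,
\end{equation}
where $\lambda$ is the degree of $\cL$ on $\{x\}\times T$.

A pencil of sections of $\cE\otimes\tau$ would give such a family with $T=\bP^1$ and $\cL=\tau\boxtimes\cO(1)$, and \eqref{family} would say $K^2+1=0$.
So $h^0(\cE\otimes\tau)\leq 1$.
On the other hand $\cE^\vee\otimes\omega_X\cong\cE$, so Serre duality gives
\[2\chi-1=\chi(\cE\otimes\tau)\leq h^0(\cE\otimes\tau)+h^0(\cE\otimes\tau^{-1})\leq 2.\]
With Theorem~\ref{chi} this shows $\chi=1$.
It also shows that $J$ is the union of the closed set $\{\tau: h^0(\cE\otimes\tau)=1\}$ and its inverse.
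As $J$ is irreducible, this set is all of $J$.

Finally, let $f:X\to B$ be a genus two fibration with fiber $\Phi$ and $B$ elliptic.
Take $T=\Pic^0(B)$, and let $\cL$ be the pull-back of a Poincar\'e bundle on $B\times T$.
By Grauert's theorem, the direct image of $\cE\otimes\cL$ on $T$ is a line bundle whose formation commutes with base change.
After twisting the Poincar\'e bundle by its inverse, $\cE\otimes\cL$ has a section that is nonzero on every fiber.
Every Poincar\'e bundle on $B\times T$ has self-intersection $-2$, so $K.\Lambda^2=-2K.\Phi=-4$ and $\Lambda^3=0$.
Now \eqref{family} gives $\lambda(K^2+1)=8$, and so $K^2\leq 7$.
\end{proof}

\begin{thm}\label{free}
The system $|2K|$ is base point free in each of the following cases:
\begin{enumerate}
\item $p\geq 3$ and $K^2\geq 5$;
\item $p=2$ and $K^2\geq 9$;
\item $\chi\geq 2$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $x$ is a base point.

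\begin{enumerate}
\item[(Step 1)] (Setup.)
By Proposition~\ref{duality} we have $\chi=1$, which settles case (3).
In the other cases we apply Lemma~\ref{divisor} to $Z=\{x\}$.
It gives an effective divisor $D$ with
\begin{equation}\label{one}
\mult_xD\geq q,\qquad a=K.D<\frac{7q}{5},\qquad z=q^2-qa+D^2\geq 0.
\end{equation}
If $q=1$, then $a\leq 1$ and $D^2\geq a-1$, against Lemma~\ref{hodge}(1). So $q>1$.

\item[(Step 2)] Let $p\geq 3$. We claim that $a\leq 2$.
Since $q$ is odd and $a+D^2$ is even, $z$ is odd. Thus $z\geq 1$.
If $q=3$, then $a\leq 4$, and $a=4$ would give $D^2=z+3>16/5$, against Lemma~\ref{hodge}.
So in this case $4a\leq 12<3K^2$.
Hence Lemma~\ref{divisor}(3) applies for every $q$, and it gives
\[3(a+z)\leq q(8-q)-6\leq 9.\]
The claim follows.

\item[(Step 3)] Still with $p\geq 3$, let $\Gamma$ be a component of $D$ through $x$.
By Proposition~\ref{vanishing} and adjunction, $K.\Gamma\neq 0$, and if $K.\Gamma=1$, then $\Gamma$ is a smooth rational curve with $\Gamma^2=-3$.
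If $K.\Gamma=2$, then $p_a(\Gamma)\leq 2$ by Lemma~\ref{hodge}(1), so $\mult_x\Gamma\leq 2$.
In all cases $\mult_x\Gamma\leq K.\Gamma$.
Summing over the components gives
\[3\leq q\leq\mult_xD\leq a\leq 2.\]
This contradiction settles case (1).

\item[(Step 4)] From here on, $p=2$ and $K^2\geq 9$.
If $q\geq 4$, then Lemma~\ref{divisor}(3) and Corollary~\ref{ineq} give $7(K^2-4)<3K^2$, which is false.
So $q=2$, and $a\leq 2$ by \eqref{one}.

If $b_1=0$, then \eqref{noether} forces $K^2=9$ and $b_2=1$.
Then $D$ is numerically a positive multiple of $K$, so $D^2>0$, against Lemma~\ref{hodge}(1).
Hence $\dim J\geq 1$.

\item[(Step 5)] Let $\tau\in J$, and let $t$ be the section of $\cE\otimes\tau$ from Proposition~\ref{duality}.
The section $F^*t$ has finitely many zeros.
Since $D_1.K>0$, it cannot lie in $\cO_X(D_1)\otimes\tau^2$.
So it maps to a nonzero section of $\cO_X(D)\otimes\tau^2$.
Squaring is surjective on $J$, and therefore every class in $D+J$ contains an effective divisor.

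\item[(Step 6)] These effective divisors have canonical degree at most two.
By Lemmas~\ref{hodge}(1) and~\ref{general}, any component $\Gamma\not\subset\Sigma$ of one of them has $K.\Gamma=2$ and $\Gamma^2=0$.
Such components exist, because $J$ is uncountable and only countably many divisors are supported in $\Sigma$.
So $X$ has a genus two fibration $f:X\to B$, with fiber $\Phi$.

For every such $\Gamma$ we have $2\Gamma.\Phi=(\Gamma+\Phi)^2\leq 16/9$, so $\Gamma.\Phi=0$.
As $\Gamma^2=0$ and $K.\Gamma=K.\Phi$, the curve $\Gamma$ is a whole fiber of $f$.
Thus each class in $D+J$ is the sum of a divisor supported in $\Sigma$ and at most one fiber.
It follows that $J$ is covered by countably many translates of the image of the map $B\to\Pic(X)$, $b\mapsto f^*b$.
Hence $\dim J=1$ and $B$ is not rational.
Since $f^*$ is injective on $\Pic^0(B)$, the curve $B$ is elliptic.
Proposition~\ref{duality} now gives $K^2\leq 7$, and this contradiction settles case (2). \qedhere
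\end{enumerate}
\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
Assume $K^2\geq 10$.
Then the bicanonical map $\varphi$ is a morphism, and it is birational onto its image if and only if $X$ has no genus two fibration.
\end{thm}
\begin{proof}
By Theorem~\ref{free}, $\varphi$ is a morphism. It is generically finite because $K^2>0$.
If $\Phi$ is a general fiber of a genus two fibration, then $H^0(\omega_\Phi^{\otimes 2})=\Sym^2H^0(\omega_\Phi)$.
So $\varphi|_\Phi$ factors through the canonical double cover $\Phi\to\bP^1$, and $\varphi$ is not birational.

For the converse, suppose that $\varphi$ is not birational and that $X$ has no genus two fibration.

\begin{enumerate}
\item[(Step 1)] (Setup.)
We choose a subscheme $Z$ of length two that is disjoint from $\Sigma$ and lies in a fiber of $\varphi$.
If $\varphi$ has separable degree at least two, we take two points of a very general fiber.
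Otherwise $\varphi$ is inseparable, and we take a tangent vector in the kernel of $d\varphi$ at a point outside $\Sigma$.
In both cases $Z$ is special.
Lemma~\ref{divisor} gives an effective divisor $D$ with local equations in $\cI_Z^{[q]}$ and
\begin{equation}\label{two}
a=K.D<\frac{14q}{5},\qquad z=2q^2-qa+D^2\geq 0.
\end{equation}
We have $a\leq 8$.
For $q\leq 3$ this follows from \eqref{two}.
For $q\geq 4$, Lemma~\ref{divisor}(3) gives $3a\leq 2q(8-q)-6\leq 26$.

\item[(Step 2)] Let $\Gamma$ be a curve through a point $x\in Z$.
By Lemmas~\ref{hodge} and~\ref{general}, we have $0\leq\Gamma^2\leq (K.\Gamma)^2/10$, and $\Gamma^2+K.\Gamma$ is even.
The case $(K.\Gamma,\Gamma^2)=(2,0)$ would give a genus two fibration.
Hence $K.\Gamma\geq 4$.
In the same way, Lemma~\ref{general}(2) gives
\[K.\Gamma\geq 6\ \text{ if }\mult_x\Gamma\geq 2,\qquad K.\Gamma\geq 7\ \text{ if }\mult_x\Gamma\geq 3.\]

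\item[(Step 3)] Recall that $\mult_xD\geq q$ for $x\in Z$.
By Step 2 we get $a\geq 4$, and $a\geq 6$ if $q\geq 2$.
In view of \eqref{two}, this excludes $q=1$ and $q=2$.

Since $a\leq 8$, at most two components of $D$, counted with multiplicity, meet $Z$.
If there were two, both would have canonical degree four and be smooth along $Z$.
This would give $\mult_xD\leq 2<q$.
So near $Z$ the divisor $D$ coincides with a single curve $\Gamma$, and
\[7\leq K.\Gamma\leq a\leq 8.\]
In particular $\Gamma^2\leq 6$ and $p_a(\Gamma)\leq 8$.

\item[(Step 4)] Let $m_1$ and $m_2$ be the multiplicities of $\Gamma$ at the two points of $Z$, where the second point may be infinitely near to the first.
We claim that $m_1+m_2\geq 2q$.
This is clear if $Z$ is reduced.
Otherwise $\cI_Z=(u^2,v)$ in local coordinates, and the equation of $\Gamma$ lies in $(u^{2q},v^q)$.
In the chart $v=uv'$ of the blow-up, the total transform of $\Gamma$ has multiplicity at least $2q$ at the origin, which proves the claim.

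If $g$ is the geometric genus of $\Gamma$, it follows that
\begin{equation}\label{genus}
p_a(\Gamma)-g\geq\binom{m_1}{2}+\binom{m_2}{2}\geq q(q-1).
\end{equation}
As $p_a(\Gamma)\leq 8$, we must have $q=3$.

\item[(Step 5)] Now \eqref{two} and Lemma~\ref{hodge} give $3a-18\leq D^2\leq a^2/10$, with $a+D^2$ even.
Therefore
\[(a,D^2)=(7,3)\ \text{ or }\ (8,6),\qquad\text{and}\qquad z=0.\]
The divisor $D$ is nef.
Indeed, curves that meet $Z$ have nonnegative self-intersection, and the other curves are covered by Lemma~\ref{divisor}(1).
Moreover $N\sim 4D-3K$, so $N.D=4D^2-3a\leq 0$.
Thus Proposition~\ref{cover} applies with $H=D$, and \eqref{chiY} becomes
\begin{equation}\label{last}
\chi(\cO_Y)=3\chi+K^2+a-20\geq 3\chi+a-10.
\end{equation}

\item[(Step 6)] By Proposition~\ref{cover}(1) and \eqref{last}, we have $\chi=1$.
Since $K^2\geq 10$, formula \eqref{noether} then gives $b_1>0$.
By Proposition~\ref{cover}(3) and \eqref{last}, we get $a=7$.

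So $K.\Gamma=7$ and $\Gamma^2=3$, by Lemmas~\ref{hodge} and~\ref{general}(2).
Then $p_a(\Gamma)=6$, and \eqref{genus} shows that $\Gamma$ is rational.
The Albanese map therefore contracts a curve of positive self-intersection.
By the Hodge index theorem it is constant, which contradicts $b_1>0$. \qedhere
\end{enumerate}
\end{proof}

\begin{rmk}\label{sharp}
The classical example with $K^2=9$ and $p_g=6$ exists in every characteristic.
Let $X$ be a general hypersurface of degree $14$ in $\bP(1,1,2,7)$.
It avoids the two singular points of the ambient space.
It is smooth on the charts $x_0\neq 0$ and $x_1\neq 0$ by Bertini's theorem, and it meets the curve $x_0=x_1=0$ transversally.
So $X$ is smooth, with $\omega_X=\cO_X(3)$ and $K^2=9$.
Forms of degree six do not involve the last variable, so $\varphi$ factors through the double cover $X\to\bP(1,1,2)$.
Since $K$ is divisible by three, $X$ has no genus two fibration.
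\end{rmk}

\end{document}
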